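\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,a4wide}

\def\e{\epsilon}
\def\w{\wedge}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Pk{{\mathbb P}}
\def\1{{\bf 1}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Characteristic forms of singular metrics]
{Characteristic forms of singular metrics of finite energy and Lelong numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $h$ be a singular Hermitian metric on a holomorphic vector bundle that is locally Griffiths negative up to a smooth factor, and let $h_0$ be a smooth metric. We prove that all characteristic forms of $h+\e h_0$ converge as $\e\to0$, under an energy condition on the determinant that is weaker than having analytic singularities. The Lelong numbers of the limits depend only on the singularity type of $h$. The polynomials for which they are always non-negative are exactly the Schur positive ones, although Schur forms need not be positive. The proof rests on a local version of the Fulton--Lazarsfeld inequalities. On a compact K\"ahler manifold, non-negativity holds for every cluster point, with no assumption on the singularities.
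\end{abstract}

\maketitle

\section{Introduction}

A singular metric on a line bundle has a curvature current, whose Lelong numbers measure the singularities. In higher rank, the singular metrics of Berndtsson--P\u aun, \cite{BP}, need not have a curvature with measure coefficients, \cite{Raufi}, so characteristic forms must be produced by other means. This was done in \cite{LRRS} in degrees up to the codimension of the degeneracy locus, and in \cite{LRSW} in all degrees for analytic singularities; see also \cite{LSW,Sera}. The non-pluripolar construction of Xia, \cite{Xia}, allows general singularities but discards the mass on the singular set.

\smallskip

Let $E\to X$ be a holomorphic vector bundle over a complex manifold of dimension $n$. A singular metric $h$ is a positive semidefinite Hermitian form on each fiber. We call it \emph{quasi-negative} if $\log|\alpha|_h^2$ is quasi-plurisubharmonic (qpsh) on the total space of $E$. Following \cite{AL}, it is \emph{qas} if in addition this function is locally $\log|f|^2+O(1)$ for a holomorphic tuple $f$. Given a smooth metric $h_0$, put
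$$
h_\e=h+\e h_0 .
$$
This metric is \emph{non-degenerate}, that is, locally comparable to a smooth one, and so it has characteristic forms in the sense of Bedford--Taylor.

For qas metrics, Andersson and L\"ark\"ang, \cite[Theorem~1.3]{AL}, proved that the Segre forms $s_k(E,h_\e)$ converge to the currents of \cite{LRSW}. They also proved that the multiplicities (Lelong numbers) of the limits are non-negative integers, which depend only on $h$ up to comparability. For isolated singularities these are Buchsbaum--Rim multiplicities, \cite{ALNW}. For line bundles, convergence is known under the weaker assumption of finite non-pluripolar energy, \cite{AWW}.

We extend the theorem of \cite{AL} to all characteristic forms and to non-analytic singularities, and we determine for which forms the multiplicities are always non-negative.

\smallskip

To include products of forms of different bundles, we fix a splitting $E=E_1\oplus\cdots\oplus E_m$, with $r_i=\rank E_i$, and assume that it is orthogonal for all metrics. The main case is $m=1$. A \emph{characteristic polynomial} $P$ of degree $k$ is a real polynomial in the Chern classes of the $E_i$, homogeneous of weighted degree $k$. With $s=1/c$, the Schur polynomial of a partition $\lambda$ is
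$$
S_\lambda(E_i)=\det\big(s_{\lambda_a-a+b}(E_i)\big)_{a,b}.
$$
The products $S_{\lambda^1}(E_1)\cdots S_{\lambda^m}(E_m)$, where $\lambda^i$ has at most $r_i$ parts, form a basis. We say that $P$ is \emph{Schur positive} if its coefficients in this basis are non-negative. Every product of classes $s_j$ and $(-1)^jc_j$ is Schur positive.

Let $q\colon X\times\C_t\to X$ be the projection, and equip the pullback of $E$ with the metric
$$
H=h+|t|^2h_0 .
$$

\begin{df}\label{energy}
Let $1\le k\le n$. A quasi-negative metric $h$ has \emph{finite energy of order $k$} if the currents
$$
\log|t|^2\,(dd^c\log\det H)^j,\qquad 1\le j\le k,
$$
which are defined on $X\times\C^*$, have locally finite mass near $X\times\{0\}$.
\end{df}

This condition turns out to be independent of $h_0$. The following examples are verified in Section~\ref{secenergy}.

\begin{ex}\label{examples}
(a) Say that $h$ has \emph{power singularities} if $h\equiv0$ or, locally on $E\setminus 0_E$,
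$$
\log|\alpha|^2_h=\max_l\sum_i c_{li}\log|f_i|^2+O(1),
$$
with finitely many holomorphic $f_i$ and real $c_{li}\ge0$. Quasi-negative metrics with power singularities, and direct sums of such metrics, have finite energy of order $n$. This covers qas metrics, the duals of the metrics in \cite{LRSW}, and metrics with rationally independent exponents.

(b) A quasi-negative metric that is non-degenerate outside an analytic set of codimension $\ge k$ has finite energy of order $k$. In particular, arbitrary isolated singularities are allowed.

(c) If $u$ is psh, then the rank one metric $e^u$ has finite energy of order $n$ if and only if $u$ has locally finite non-pluripolar energy in the sense of \cite{AWW}.
\end{ex}

In what follows $V$ denotes any difference of two analytic subsets of $X$, for instance $X$ itself.

\begin{thm}\label{main1}
Let $h$ be a quasi-negative metric of finite energy of order $k$, let $h_0$ be a smooth metric, and let $P$ be a characteristic polynomial of degree $k$.

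\smallskip\noindent
(i) The weak limit
$$
P(E,h,h_0):=\lim_{\e\to0}P(E,h_\e)
$$
exists. It is locally a difference of closed positive currents.

\smallskip\noindent
(ii) It represents the Bott--Chern class of $P$. More precisely,
\begin{equation}\label{potential}
P(E,h,h_0)-P(E,h_0)=dd^c q_*\big(\log|t|^2\,P(E,H)\big).
\end{equation}

\smallskip\noindent
(iii) The currents $\1_VP(E,h,h_0)$ are closed, and $P(E,h,h_0)=P(E,h)$ on every open set where $h$ is non-degenerate.

\smallskip\noindent
(iv) Let $\pi\colon X'\to X$ be a modification such that $\pi^*h$ has finite energy of order $k$, which is automatic in Example~\ref{examples}~(a). Then $\pi_*P(\pi^*E,\pi^*h,\pi^*h_0)=P(E,h,h_0)$.

\smallskip\noindent
(v) The limit is linear in $P$, and thus respects all universal relations between characteristic classes. In particular, $c_k(E,h,h_0)=0$ if $k>\rank E$. If $h$ is a smooth metric on $E_1$ and $P=P'(E_1)P''(E_2)$, then $P(E,h,h_0)=P'(E_1,h)\w P''(E_2,h,h_0)$.

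\smallskip\noindent
(vi) If $P$ is Schur positive, then $\mult_x\1_VP(E,h,h_0)\ge0$ for all $x$ and $V$.

\smallskip\noindent
(vii) Every quasi-negative metric $h'$ that is locally comparable to $h$ has finite energy of order $k$, and for every smooth metric $h_0'$,
$$
\mult_x\1_VP(E,h',h_0')=\mult_x\1_VP(E,h,h_0).
$$

\smallskip\noindent
(viii) If $h$ is qas and $P$ has integer coefficients, then these multiplicities are integers. Moreover, $\1_VP(E,h,h_0)$ is then the sum of an analytic cycle of codimension $k$ and a current whose multiplicities vanish outside an analytic set of codimension $\ge k+1$.
\end{thm}

\begin{remark}
For $P=s_k$ and $h$ qas we recover \cite[Theorem~1.3]{AL}. Indeed, the three parts of the Segre form considered there correspond to three choices of $V$.

For qas metrics, the existence of $\lim c(E,h_\e)$ is observed in \cite[Section~8]{AL}. That paper works with a different Chern current, and leaves open whether it vanishes in degrees above the rank. Example~\ref{chernex} shows that it need not.
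\end{remark}

The next theorem shows that the cone in (vi) is optimal, and describes what happens if the energy condition is dropped.

\begin{thm}\label{main2}
Let $P$ be a characteristic polynomial of degree $k$.

\smallskip\noindent
(i) If $\mult_0P(E,h,h_0)\ge0$ for all qas metrics $h$ over $\C^k$, then $P$ is Schur positive.

\smallskip\noindent
(ii) Let $X$ be compact K\"ahler and let $h$ be any quasi-negative metric. Then every sequence $\e_j\to0$ has a subsequence along which $P(E,h_{\e_j})$ converges. Each limit represents the Bott--Chern class of $P$ and satisfies (iii) and (vi) of Theorem~\ref{main1}. The equality in (vii) holds for limits taken along the same sequence.

\smallskip\noindent
(iii) Let $\vartheta$ be any function tending to $+\infty$ at $+\infty$. There is a qpsh function $u$ on $\Pk^1_z\times\Pk^1_w$, smooth where $z\ne0$, such that
$$
\big|u-\log|z|^2\big|\le\vartheta(-\log|z|^2)\quad\text{for small } z\neq0,
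$$
and such that the Segre forms $(dd^c\log(e^u+\e))^2$ have no limit as $\e\to0$.
\end{thm}

It is known from \cite{AWW} that regularizations of this kind can diverge. Part (iii) says that this can happen as soon as the bounded term in the definition of analytic singularities is allowed to grow, however slowly. We do not claim that finite energy is necessary for the convergence for an individual metric.

\smallskip

The hardest point is Theorem~\ref{main1}~(vi). Segre forms of Griffiths negative metrics are positive, and this is the source of the non-negativity in \cite{AL}. Griffiths conjectured that the same is true of all Schur forms, but Du, \cite{Du}, has recently found a counterexample. We use the following substitute.

\begin{thm}\label{main3}
Let $P$ be Schur positive of degree $k\ge1$ and let $\eta>0$. There is a constant $C$, depending only on $P$, $\eta$ and the ranks, with the following property. If $M$ is a $k$-dimensional manifold that admits a complete K\"ahler metric, $g$ is a smooth Griffiths negative metric on $E\to M$, and $\gamma=s_1(E,g)$, then
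\begin{equation}\label{garding}
\int_M\chi^2\big(P(E,g)+\eta\gamma^k\big)+C\int_M d\chi\w d^c\chi\w\gamma^{k-1}\ge0
\end{equation}
for all real $\chi\in C_c^\infty(M)$.
\end{thm}

For compact $M$, taking $\chi=1$ and $\eta\to0$ gives the Fulton--Lazarsfeld inequalities, \cite{FL,DPS}, for such bundles. Our proof adapts the hard Lefschetz argument of Bloch--Gieseker, \cite{BG}, to almost closed $L^2$-forms; the Lefschetz operator on $L^2$-forms is used as in Gromov, \cite{Gr}. The passage to $X\times\C$ is a metric version of MacPherson's graph construction, see \cite[Chapter~18]{Ful} and, for currents, \cite{HL}. Formula \eqref{potential} is modelled on \cite{BGS}, and Definition~\ref{energy} on \cite{AWW}.

\section{Preliminaries}

We normalize $d^c$ so that $dd^c\log|t|^2=[0]$, and in local coordinates we put $\beta=dd^c|x|^2$. Positivity is meant in the weak sense of \cite[III.1]{Dem}: a $(k,k)$-form is positive if its restriction to each complex $k$-plane is non-negative. We often write $P(h)$ for $P(E,h)$.

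\subsection{Quasi-negative metrics}

A metric is \emph{Griffiths negative} if $\log|\alpha|_h^2$, or equivalently $|\alpha|_h^2$, is psh on $E$. No strictness is required, and sums of such metrics are Griffiths negative.

\begin{lma}\label{twist}
A metric $h$ is quasi-negative if and only if, locally, $e^{A|x|^2}h$ is Griffiths negative for some constant $A$.
\end{lma}

\begin{proof}
If $h$ is quasi-negative, then near a point of the zero section $\log|\alpha|_h^2+A|x|^2+A|\alpha|^2$ is psh for some $A$. Replace $\alpha$ by $\delta\alpha$, subtract $\log\delta^2$, and let $\delta$ decrease to $0$. The converse is clear.
\end{proof}

Smooth metrics are quasi-negative, \cite[Lemma~3.5]{AL}. Hence, locally, one constant $A$ works for $h$, $h_0$, $H$ and all $h_\e$.

Suppose that $h$ is quasi-negative and non-degenerate. As in \cite{LRRS,AL}, we define $P(h)$ by writing $P$ in terms of Segre classes and setting
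\begin{equation}\label{fiber}
\big(s_{k_1}(E_{i_1})\cdots s_{k_l}(E_{i_l})\big)(h)=\Pi_*\bigwedge_{a=1}^l\big(dd^c\log|\alpha_a|^2_h\big)^{k_a+r_{i_a}-1}.
\end{equation}
Here $\Pi\colon\Pk(E_{i_1})\times_X\cdots\times_X\Pk(E_{i_l})\to X$ is the fiber product of the bundles of lines. The local potentials are bounded and qpsh, so the theory of \cite{BT}, \cite[III.3]{Dem} applies.

Thus $P(h)$ puts no mass on analytic sets of positive codimension. It is also continuous under decreasing and under locally uniform limits of non-degenerate metrics with a common constant $A$. Locally, the convolutions of a Griffiths negative metric are smooth, Griffiths negative, and decrease to it. Therefore $P(h)$ does not depend on how $P$ is written, and identities for smooth metrics carry over. In particular
$$
\gamma(h):=s_1(E,h)=dd^c\log\det h,
$$
and if $\tilde h=e^{A|x|^2}h$, then
\begin{equation}\label{twistformula}
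P(h)=P(\tilde h)+\sum_{j=1}^kP_j(\tilde h)\w(A\beta)^j
\end{equation}
for universal characteristic polynomials $P_j$ of degree $k-j$.

The next lemma explains why a condition on the determinant suffices.

\begin{lma}\label{dominate}
(i) If $h$ is non-degenerate and Griffiths negative, then $\pm P(h)\le C\gamma(h)^k$, with $C$ independent of $h$.

\smallskip\noindent
(ii) Let $g,g'$ be smooth Griffiths negative metrics with $g/K\le g'\le Kg$, and put $g^\tau=(1-\tau)g+\tau g'$. Then $P(g')-P(g)=dd^cw$ for a real form $w$ with
$$
\pm w\le CK\int_0^1\gamma(g^\tau)^{k-1}d\tau .
$$
\end{lma}

\begin{proof}
In (i) we may assume that $h$ is smooth. For each tangent vector $v$, minus the normalized curvature evaluated at $(v,\bar v)$ is a positive semidefinite endomorphism with trace $\gamma(h)(v,\bar v)$. On a given $k$-plane choose a basis that is orthonormal for $\gamma(h)+\delta\beta$, and choose an orthonormal frame for each $E_i$. By polarization, all curvature coefficients are then bounded by an absolute constant. So $\pm P(h)\le C(\gamma(h)+\delta\beta)^k$ on this plane, and we let $\delta\to0$.

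For (ii), the Bott--Chern formula, \cite{BC}, gives $w$ as the integral over $\tau$ of a universal expression. This expression is linear in $(g^\tau)^{-1}(g'-g)$ and of degree $k-1$ in the curvature of $g^\tau$. The first factor has $g^\tau$-norm at most $K$, and $g^\tau$ is Griffiths negative, so the argument for (i) applies.
\end{proof}

\subsection{Cutoff functions and multiplicities}

Let $Z=\{f=0\}$, where $f$ is a holomorphic tuple on a ball and $|f|\le1$. Fix a smooth convex increasing function $\rho$ that vanishes near $-\infty$ and has $\rho(0)=1$. Put
\begin{equation}\label{cutoff}
\chi_N=\rho\big(N^{-1}\log|f|^2\big).
\end{equation}
These functions are smooth and psh, take values in $[0,1]$, and tend pointwise to $1-\1_Z$.

\begin{lma}\label{cut}
Let $\Gamma$ be a closed positive current.

\smallskip\noindent
(i) The currents $dd^c\chi_N\w\Gamma$ and $d\chi_N\w d^c\chi_N\w\Gamma$ tend to $0$ locally in mass.

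\smallskip\noindent
(ii) If $\pm w\le\Gamma$ and $dd^cw$ has order $0$, then $\1_Zdd^cw=dd^c(\1_Zw)$.
\end{lma}

\begin{proof}
By the Skoda--El Mir theorem, \cite[III.2]{Dem}, $(1-\1_Z)\Gamma$ is closed. So the positive currents $dd^c(\chi_N\Gamma)$ and $dd^c(\chi_N^2\Gamma)$ tend weakly to $0$. Since $2d\chi_N\w d^c\chi_N\le dd^c\chi_N^2$, this proves (i).

For a test form $\varphi$ we have $\int\chi_Ndd^cw\w\varphi=\int w\w dd^c(\chi_N\varphi)$. The current $w$ is the difference of the positive currents $w+\Gamma$ and $\Gamma$, both at most $2\Gamma$. By (i) and the Cauchy--Schwarz inequality, all terms in which $\chi_N$ is differentiated tend to $0$. This gives (ii).
\end{proof}

Put $\omega_\delta=dd^c\log(|x|^2+\delta)$ for $\delta\ge0$. If $T$ is a closed positive $(k,k)$-current and $j\le n-k$, then $T\w\omega_\delta^j$ converges as $\delta\to0$ to a closed positive current $T\w\omega_0^j$. Moreover,
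$$
\mult_0T:=(T\w\omega_0^{n-k})(\{0\})
$$
is the Lelong number of $T$, see \cite[III.4--5]{Dem}. By linearity this defines multiplicities for differences of closed positive currents, in agreement with \cite{AL}.

A closed positive current of bidimension $(p,p)$ has mass $O(R^{2p})$ on balls of small radius $R$. If $p\ge1$ it therefore has no atoms, and its product with $\beta$ has multiplicity $0$ everywhere.

\subsection{Schubert varieties}\label{schubert}

Let $D$ be the tautological bundle, with its standard Griffiths negative metric, on the Grassmannian of $r$-planes in $\C^{r+l}$. For each partition $\lambda$ with at most $r$ parts, all at most $l$, there is a Schubert variety $\Omega_\lambda$ of dimension $|\lambda|$ such that
\begin{equation}\label{duality}
\int_{\Omega_\lambda}S_\mu(D)=\delta_{\lambda\mu},\qquad|\mu|=|\lambda|,
\end{equation}
see \cite[Section~14.7]{Ful}. By row reduction, after a permutation of the coordinates, the open cell of $\Omega_\lambda$ is parametrized by the graphs of maps $g(x)\colon\C^r\to\C^l$ that depend linearly on $x\in\C^{|\lambda|}$.

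\section{Metrics of finite energy}\label{secenergy}

Let $U\subset\C^n$ be open and write $y=\log|t|^2$. A \emph{radial metric} is a Griffiths negative metric $H$ on a trivial bundle over $U\times\C$ that depends on $t$ only through $y$ and satisfies
$$
e^{-C(1+|y|)}\le H\le e^{C(1+|y|)}
$$
locally uniformly in $x$. If $H=e^\Phi$ has rank one, we call $\Phi$ a \emph{radial weight}.

Let $H^y$ denote the metric over $U$ obtained by fixing $y$. Since $|\alpha|^2_{H^y}$ is locally bounded and convex in $y$, it is continuous in $y$, locally uniformly in $(x,\alpha)$. Hence $P(H^y)$ is weakly continuous in $y$. If $g$ is smooth and $g''$ has compact support, then, with the product taken on $U\times\C^*$,
\begin{equation}\label{slice}
q_*\big(dd^cg(y)\w P(H)\big)=\int_\R g''(y)P(H^y)\,dy .
\end{equation}
For smooth $H$ this is Fubini's theorem. The general case follows by decreasing regularization, where the Chern--Levine--Nirenberg inequalities give dominated convergence. The same formula holds for mixed Monge--Amp\`ere products of radial weights.

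We say that a radial weight $\Phi$ has finite energy of order $k$ if
\begin{equation}\label{weightenergy}
\int_{B\times\{0<|t|<1\}}|y|\,(dd^c\Phi)^j\w\beta^{n+1-j}<\infty,\qquad 1\le j\le k,\quad B\Subset U.
\end{equation}
This agrees with the condition in Definition~\ref{energy}. Indeed, the rest of the trace of $|y|(dd^c\Phi)^j$ is a multiple of $|y|(dd^c\Phi)^j\w\beta^{n-j}\w dd^c|t|^2$. By the Chern--Levine--Nirenberg inequalities on each slice, its mass is at most $C\int_{-\infty}^0(1+|y|)^{j+1}e^ydy$.

\subsection{Existence of limits}

\begin{prop}\label{limit}
Let $H$ be a radial metric such that $\log\det H$ has finite energy of order $k$. If $\deg P\le k$, then
\begin{equation}\label{limitformula}
\lim_{a\to-\infty}P(H^a)=P(H^0)+dd^cq_*\big(\min(y,0)P(H)\big).
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{dominate}~(i), $P(H)$ is a difference of closed positive currents on $U\times\C^*$, against which $y$ is locally integrable across $t=0$. By the Skoda--El Mir theorem the trivial extension of $P(H)$ is closed.

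If $g$ is smooth, constant near $-\infty$ and zero near $+\infty$, then $g(y)$ is a test function on $\C$. So \eqref{slice} gives
$$
dd^cq_*\big(g(y)P(H)\big)=\int g''(y)P(H^y)\,dy.
$$
For $a<0$, apply this to mollifications of $g_a(y)=\max(y,a)-\max(y,0)$. We get
$$
P(H^a)-P(H^0)=dd^cq_*\big(g_a(y)P(H)\big).
$$
Since $|g_a(y)|\le|\min(y,0)|$, the result follows by dominated convergence.
\end{proof}

\subsection{Bounded perturbations}

\begin{lma}\label{compare}
(i) Let $B'\Subset B$ be concentric balls, and let $u,u'$ be bounded psh functions near $\overline B$ with $|u-u'|\le K$. Then
$$
\int_{B'}(dd^cu')^j\w\beta^{n-j}\le C\sum_{i\le j}\int_B(dd^cu)^i\w\beta^{n-i},
$$
where $C$ depends only on $K$ and the balls.

\smallskip\noindent
(ii) Let $\Phi,\Phi'$ be radial weights with $|\Phi-\Phi'|\le K$. If $\Phi$ has finite energy of order $k$, then so has $\Phi'$.
\end{lma}

\begin{proof}
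Let $B=\{|x|<R\}$ and put
$$
v=u+A(|x|^2-R^2),\qquad v'=\max(u'-K-1,v).
$$
Then $0\le v'-v\le AR^2$, and $v'=v$ near $\partial B$. If $A$ is large, depending only on $K$ and the balls, then $v'=u'-K-1$ on $B'$. By Stokes' theorem,
\begin{equation}\label{stokes}
\int_B(dd^cv')^i\w(dd^cv)^{j-i}\w\beta^{n-j}=\int_B(dd^cv)^j\w\beta^{n-j},\qquad0\le i\le j.
\end{equation}
Taking $i=j$ proves (i).

For (ii), take $B\Subset U$ and define radial weights $v,v'$ from $\Phi,\Phi'$ in the same way. Then $v$ has finite energy of order $k$. Let $1\le j\le k$ and $g\in C^\infty_c((-\infty,0))$. Integration by parts on $B\times\C^*$ gives
\begin{multline*}
\int g(y)\big((dd^cv')^j-(dd^cv)^j\big)\w\beta^{n+1-j}\\
=\sum_{i<j}\int(v'-v)\,dd^cg(y)\w(dd^cv')^i\w(dd^cv)^{j-1-i}\w\beta^{n+1-j}.
\end{multline*}
By \eqref{slice} and \eqref{stokes}, the right hand side is at most
$$
jAR^2\int|g''|\,dy\ \sup_{y\le0}\int_B(dd^cv^y)^{j-1}\w\beta^{n+1-j}.
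$$
The supremum is finite by Proposition~\ref{limit}, applied to $e^v$ on a larger ball. Choose $g=g_N$ with $0\le g_N\le|y|$, with $g_N=|y|$ on $[-N,-1]$, and with $\int|g_N''|$ bounded in $N$. Letting $N\to\infty$ gives \eqref{weightenergy} for $\Phi'$ on $B'$.
\end{proof}

By Lemmas~\ref{twist} and~\ref{compare}~(ii), Definition~\ref{energy} is independent of $h_0$ and depends on $h$ only up to local comparability.

\subsection{Verification of Example~\ref{examples}}

The statements are local, so we may assume that $h$ and $h_0$ are Griffiths negative.

\begin{proof}[Proof of (a)]
Assume that $h$ has power singularities on each $E_i$. The current $\gamma(H)^j$ is a sum of products of the $s_1(E_i,H)$. By \eqref{fiber}, each of these is dominated by the pushforward of a power of $dd^c\Phi$, where $\Phi=\sum_a\log|\alpha_a|^2_H$ in affine charts of the fiber product. As $\Pi$ is proper, it suffices to show that the radial weight $\Phi$ has finite energy of all orders.

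We have $\log|\alpha|^2_H=\max(\log|\alpha|_h^2,y)+O(1)$. So, up to a bounded term, $\Phi$ is a maximum of finitely many linear forms, with non-negative coefficients, in $y$ and some functions $\log|f_i|^2$. One of these forms is a multiple of $y$.

Finite energy descends under modifications of the base of $\Phi$, since Bedford--Taylor products commute with the pushforward. By resolution of singularities and Lemma~\ref{compare}~(ii), we may therefore assume that
$$
\Phi=G(y_1,\ldots,y_d,y),\qquad y_i=\log|z_i|^2,
$$
on a polydisc in $\C^d_z$, where $G$ is such a maximum of linear forms.

Expand $\beta^{d+1-j}$ and use Fubini's theorem. The integral \eqref{weightenergy} becomes a sum over the sets $I\subset\{1,\ldots,d\}$ with $d+1-j$ elements. The term for $I$ is bounded by a constant times
$$
\int\Big(\int|y|\,d\mu_{y_I}\Big)dV(z_I),
$$
where $\mu_{y_I}$ is the real Monge--Amp\`ere measure of the piecewise affine function $G(y_I,\cdot)$ on $\R^j$. The total mass of $\mu_{y_I}$ is bounded, since $G$ is Lipschitz. It is carried by the vertices of $G(y_I,\cdot)$. Each vertex solves one of finitely many invertible linear systems whose right hand side is linear in $y_I$. Hence $|y|\le C|y_I|$ on the support of $\mu_{y_I}$. Since $\log|z_i|$ is locally integrable, the integral is finite.
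\end{proof}

\begin{proof}[Proof of (b)]
The function $\Phi=\log\det H$ is locally bounded outside an analytic subset of $X\times\C$ of codimension $\ge k+1$, and $y$ is locally bounded outside a hypersurface. So for $j\le k$, the unbounded loci of any $l$ of the $j+1$ functions $y,\Phi,\ldots,\Phi$ meet in codimension $\ge l$. By \cite[Theorem~III.4.5]{Dem}, this implies that $y(dd^c\Phi)^j$ has locally finite mass.
\end{proof}

\begin{proof}[Proof of (c)]
By Lemma~\ref{compare}~(ii) we may use the weight $\max(u,y)$. We claim that
$$
q_*\big(f(y)(dd^c\max(u,y))^j\big)=f(u)\langle dd^cu\rangle^{j-1},\qquad f\in C_c^\infty(\R),
$$
where the brackets denote the non-pluripolar product. If $u$ is smooth, replace $\max(u,y)$ by $y+\rho(u-y)$, where $\rho$ is a mollification of $\max(\cdot,0)$. The left hand side is then $(dd^cu)^{j-1}\int f(u-a)\,d(\rho'(a)^j)$, which has the stated limit. Bounded $u$ are handled by decreasing regularization. In general, replacing $u$ by $\max(u,-N)$ with $N$ large changes neither side.

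Thus \eqref{weightenergy} for $k=n$ says that $\langle dd^cu\rangle^j$ and $u\langle dd^cu\rangle^j$ have locally finite mass for $j\le n-1$. This is \cite[Definition~1.1]{AWW}.
\end{proof}

\section{Positivity of Schur forms in the mean}

We first treat the top Chern form. Let $\Theta$ denote $i/2\pi$ times the Chern curvature.

\begin{prop}\label{top}
For $N\ge1$ and $\eta>0$ there is a constant $C=C(N,\eta)$ with the following property. Let $(Y,\gamma)$ be a complete K\"ahler manifold of dimension $N$, and let $W\to Y$ be a Hermitian holomorphic bundle of rank $N$ with $0\le\Theta\le\gamma\otimes I$ in the sense of Griffiths. Then for all real $\chi\in C_c^\infty(Y)$,
$$
\int_Y\chi^2\big(c_N(W)+\eta\gamma^N\big)+C\int_Yd\chi\w d^c\chi\w\gamma^{N-1}\ge0 .
$$
\end{prop}

For $\tau\ge0$, let $c_i^\tau$ be the Chern forms computed from $\Theta+\tau\gamma\otimes I$, and write $c_N^\tau=f_\tau\gamma^N$. Then $f_\tau$ is a monic polynomial in $\tau$, whose coefficients are functions bounded in terms of $N$ only. We use $L^2$-norms, with $\|u\|^2=\int u^2\gamma^N$ for real functions on $Y$.

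In the compact case, Bloch and Gieseker show that $\int c_N^\tau\ne0$ for $\tau>0$. The following lemma replaces that step.

\begin{lma}\label{lefschetz}
Let $\tau>0$ and $R\ge1$, and let $u$ be a smooth real function on $Y$ with $u,du\in L^2$. Then there is a smooth real function $v$ with $\|v\|\le C\|u\|$ and $\|dv\|\le CR^{-1/2}\|u\|$, such that
$$
\Big|\int_Yuvf_\tau\gamma^N-\|u\|^2\Big|\le C\|u\|\big(R^{1/2}\|du\|+R^{-1/2}\|u\|\big).
$$
The constant $C$ depends only on $N$ and $\tau$.
\end{lma}

\begin{proof}
Let $p\colon\Pk(W^*)\to Y$ be the bundle of lines, which has dimension $2N-1$. Let $\xi$ be the first Chern form of $\mathcal O(1)$, and put $\omega=\xi+\tau\gamma$; we omit $p^*$ from the notation. In the splitting given by the Chern connection, $\xi$ is the sum of the fiberwise Fubini--Study form and a horizontal form between $0$ and $\gamma$. Hence $\omega$ is a complete K\"ahler metric, comparable to the orthogonal sum of the Fubini--Study metric and $\gamma$. In particular $p^*$ and $p_*$ are bounded on $L^2$-forms. Here and below, all bounds depend only on $N$ and $\tau$.

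The bundle $Q=W^*\otimes\mathcal O(1)$ has bounded curvature $\nabla^2$ and a tautological section $e$ of length $1$, with $\nabla e$ bounded. Put $\kappa=\nabla e\otimes e^*$. The connection $\nabla-\kappa$ annihilates $e$, so its top Chern form vanishes. The curvature of $\nabla-a\kappa$, for $0\le a\le1$, is a polynomial in $e$, $\nabla e$, their adjoints and $\nabla^2$, and so it is bounded. The Chern--Weil transgression formula therefore gives a bounded real form $\sigma$ with $d\sigma=c_N(Q)$.

In terms of formal Chern roots $x_i$ of $W$, we have $c_N(Q)=\prod(\xi-x_i)=\prod(\omega-(x_i+\tau\gamma))$. Thus the closed bounded form
$$
b=\sum_{i=0}^{N-1}(-1)^ic_i^\tau\w\omega^{N-1-i}
$$
satisfies
\begin{equation}\label{relation}
b\w\omega=d\sigma+(-1)^{N-1}c_N^\tau,\qquad p_*b=1 .
\end{equation}

We use three standard facts about complete K\"ahler manifolds, see \cite[Section~1]{Gr} and \cite[VIII.3]{Dem}. The Laplacian $\Delta$ is essentially self-adjoint. The heat operator commutes with $d$ and with $L=\omega\w\cdot\,$. Integration by parts is valid for $L^2$-forms with differentials in $L^2$.

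The form $\theta=p^*(u\gamma^N)$ is closed of degree $2N$, and $\|\theta\|\le C\|u\|$. Since the dimension is $2N-1$, the operator $L$ is a pointwise isomorphism from $(2N-2)$-forms to $2N$-forms. Put
$$
\phi=e^{-R\Delta}L^{-1}\theta,\qquad\zeta=\int_0^Rd^*e^{-a\Delta}\theta\,da .
$$
Then $\phi$ is smooth and real, and $\theta=e^{-R\Delta}\theta+d\zeta=\omega\w\phi+d\zeta$. By the spectral theorem,
$$
\|\phi\|\le C\|u\|,\qquad\|d\phi\|\le CR^{-1/2}\|u\|,\qquad\|\zeta\|\le CR^{1/2}\|u\|.
$$
So $v=(-1)^{N-1}p_*\phi$ satisfies the first two estimates. By \eqref{relation},
$$
\|u\|^2=\int u\,b\w\theta=\int_Yuv\,c_N^\tau+\int u\,d\sigma\w\phi+\int u\,b\w d\zeta .
$$
After integration by parts, the last two terms are bounded by $C(\|du\|\|\phi\|+\|u\|\|d\phi\|)$ and $C\|du\|\|\zeta\|$, respectively. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{top}]
Suppose that for each $j$ the inequality with $C=j$ fails for some $(Y_j,\gamma_j,W_j,\chi_j)$, normalized so that $\|\chi_j\|=1$. Let $f_{\tau,j}$ be the corresponding functions. Since the $f_{0,j}$ are uniformly bounded,
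\begin{equation}\label{contra}
\|d\chi_j\|\to0,\qquad\int\chi_j^2f_{0,j}\gamma_j^N\le-\eta .
\end{equation}

Consider all sequences $u=(u_j)$ of smooth real functions on the $Y_j$ with $\sup\|u_j\|<\infty$ and $\|du_j\|\to0$. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$ and put $\langle u,v\rangle=\lim_{\mathcal U}\int u_jv_j\gamma_j^N$. Dividing by the null vectors and completing, we get a real Hilbert space. It contains the unit vector $\chi=(\chi_j)$. The formula
$$
\langle F_\tau u,v\rangle=\lim_{\mathcal U}\int u_jv_jf_{\tau,j}\gamma_j^N
$$
defines bounded self-adjoint operators $F_\tau$. They are norm continuous in $\tau\ge0$, and $F_\tau\ge I$ for large $\tau$.

Fix $\tau>0$ and a sequence $u$ as above. Apply Lemma~\ref{lefschetz} to $u_j$ with $R_j=1+(\|du_j\|+1/j)^{-1}$. Since $R_j\to\infty$ and $R_j^{1/2}\|du_j\|\to0$, we obtain a sequence $v$ of the same kind with
$$
\|v\|\le C\|u\|,\qquad\langle F_\tau u,v\rangle=\|u\|^2.
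$$
Hence $\|F_\tau u\|\ge\|u\|/C$ on a dense subspace, and so the self-adjoint operator $F_\tau$ is invertible.

The bottom of the spectrum of $F_\tau$ is thus continuous in $\tau$, non-zero for $\tau>0$, and positive for large $\tau$. It follows that $F_0\ge0$. But $\langle F_0\chi,\chi\rangle\le-\eta$ by \eqref{contra}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
We may assume that $P=\prod_iS_{\lambda^i}(E_i)$. If $D$ has rank $k$, then the dual Cauchy identity, \cite[I.4, Example~5]{Mac}, reads
$$
c_{r_ik}(E_i^*\otimes D^*)=\sum_\mu S_\mu(E_i)\w S_{\mu^*}(D).
$$
Here $\mu$ runs over the partitions in the $r_i\times k$ rectangle, and $\mu^*$ is the transpose of the complement of $\mu$. Being an identity of invariant polynomials, it holds for forms.

Let $Y_i$ be a projective resolution of the Schubert variety $\Omega_{(\lambda^i)^*}$ of $k$-planes in $\C^{k+r_i}$, and let $D_i\to Y_i$ be the pullback of the tautological bundle. Put
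$$
Y=M\times Y_1\times\cdots\times Y_m,\qquad W=\bigoplus_iE_i^*\otimes D_i^* .
$$
Since $\dim Y_i=r_ik-|\lambda^i|$, the rank of $W$ is $N=\dim Y$. By \eqref{duality}, the pushforward of $c_N(W)$ to $M$ is $P(E,g)$.

Let $\gamma'\ge\sum_i s_1(D_i)$ be a K\"ahler form on $\prod Y_i$, and let $\gamma''$ be a complete K\"ahler form on $M$. A Griffiths semipositive curvature is bounded by its trace. So Proposition~\ref{top} applies to $W$ and the complete metric $\gamma+\gamma'+\delta\gamma''$, for each $\delta>0$. Apply it to the pullback of $\chi$, let $\delta\to0$, and integrate over $\prod Y_i$. We get \eqref{garding}, with $\eta$ and $C$ multiplied by positive constants that depend only on $P$ and the ranks. As $\eta$ is arbitrary, the theorem follows.
\end{proof}

\section{Characteristic currents and their multiplicities}

The statements about multiplicities use only a bound on the masses.

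\begin{prop}\label{sequence}
Let $h_j$ be non-degenerate metrics over a ball, such that $e^{A|x|^2}h_j$ is Griffiths negative for a fixed $A$. Assume that the currents $\gamma(h_j)^i$, $i\le k$, have locally uniformly bounded masses. Then so have the $P(h_j)$, and every limit $T$ of these is a difference of closed positive currents. Suppose that $P(h_j)\to T$.

\smallskip\noindent
(i) If $P$ is Schur positive, then $\mult_x\1_VT\ge0$.

\smallskip\noindent
(ii) Suppose that $e^{A|x|^2}h_j'$ is Griffiths negative, that $h_j/K\le h_j'\le Kh_j$ for a fixed $K$, and that $P(h_j')\to T'$. Then $\mult_x\1_VT'=\mult_x\1_VT$.
\end{prop}

\begin{proof}
We pass to subsequences and shrink the ball freely, and we take $x=0$. The first assertions follow from Lemma~\ref{dominate}~(i) and \eqref{twistformula}. By Lemma~\ref{compare}~(i) they also hold for the $h_j'$.

In the limit, the terms of \eqref{twistformula} that contain a factor $\beta$ have multiplicity $0$, also after multiplication by $\1_V$. So we may assume that $A=0$. Next replace $h_j$ and $h_j'$ by their convolutions with the same sufficiently concentrated mollifier. This preserves the limits, the mass bounds and the constant $K$. So we may also assume that the metrics are smooth.

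\smallskip
To prove (i), let $\gamma(h_j)^k\to\Gamma$ and $\gamma(h_j)^{k-1}\to\Gamma'$. By Crofton's formula, $\omega_\delta^{n-k}$ is for $\delta>0$ an average of integration currents over affine $k$-planes. Apply Theorem~\ref{main3} on the intersection of each plane with the ball, take the average, and let $j\to\infty$. We find that for each $\eta>0$ there is a $C$ such that
\begin{equation}\label{almost}
\int\chi^2(T+\eta\Gamma)\w\omega_\delta^{n-k}+C\int d\chi\w d^c\chi\w\Gamma'\w\omega_\delta^{n-k}\ge0
\end{equation}
for all test functions $\chi$ and all $\delta>0$.

Let $Z$ be analytic, with cutoff functions \eqref{cutoff}. Replace $\chi$ by $\chi\psi_N$, where $\psi_N$ is $\chi_N$ or $1-\chi_N$, and use the inequality
\begin{equation}\label{leibniz}
d(\chi\psi_N)\w d^c(\chi\psi_N)\le2\psi_N^2\,d\chi\w d^c\chi+2\chi^2\,d\chi_N\w d^c\chi_N .
\end{equation}
By Lemma~\ref{cut}~(i), \eqref{almost} then holds for $(1-\1_Z)T$ and for $\1_ZT$, with $2C$ in place of $C$. Doing this twice, we get \eqref{almost} for $\1_VT$. By passing to the limit we get it also for $\delta=0$.

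Finally, take $Z=\{0\}$, $\psi_N=1-\chi_N$, and $\chi=1$ near $0$. By \eqref{leibniz} and Lemma~\ref{cut}~(i), applied to $\Gamma'\w\omega_0^{n-k}$, the gradient term tends to $0$ as $N\to\infty$. What remains is
$$
\mult_0\1_VT+\eta\mult_0\Gamma\ge0 .
$$
Since $\Gamma$ does not depend on $\eta$, this proves (i).

\smallskip
For (ii), Lemma~\ref{dominate}~(ii) gives $P(h_j')-P(h_j)=dd^cw_j$ with $\pm w_j\le\Gamma_j$, where $\Gamma_j$ is closed and positive. The functions $\log\det((1-\tau)h_j+\tau h_j')-\log\det h_j$ are bounded uniformly in $j$ and $\tau$. So the $\Gamma_j$ have locally bounded masses by Lemma~\ref{compare}~(i). In the limit, $T'-T=dd^cw$ with $\pm w\le\Gamma''$, where $\Gamma''$ is a closed positive $(k-1,k-1)$-current. By Lemma~\ref{cut}~(ii),
$$
\1_V(T'-T)=dd^c(\1_Vw).
$$
Let $w'$ be a cluster point of $\1_Vw\w\omega_\delta^{n-k}$ as $\delta\to0$. Then
$$
\big(\1_V(T'-T)\big)\w\omega_0^{n-k}=dd^cw',\qquad\pm w'\le\Gamma''\w\omega_0^{n-k}.
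$$
The last current is closed and positive of bidimension $(1,1)$, so it has no atom at $0$. Another use of Lemma~\ref{cut}~(ii) gives $\1_{\{0\}}dd^cw'=dd^c(\1_{\{0\}}w')=0$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Parts (i) and (ii) are local statements, as both sides of \eqref{potential} are globally defined. By \eqref{twistformula} we may thus assume for these parts that $h$ and $h_0$ are Griffiths negative. Then $H$ is a radial metric, and (i) follows from Proposition~\ref{limit} and Lemma~\ref{dominate}~(i). Moreover,
\begin{equation}\label{half}
P(E,h,h_0)=P(h+h_0)+dd^cq_*\big(\min(y,0)P(H)\big).
\end{equation}

The radial metric $h_0+|t|^2h$ is non-degenerate also at $t=0$. Its determinant has finite energy, because psh functions are locally integrable against Bedford--Taylor products, \cite[Proposition~III.3.11]{Dem}. Under $t\mapsto1/t$ this metric becomes $|t|^{-2}H$, which has the same characteristic forms as $H$ on $X\times\C^*$. So Proposition~\ref{limit} also gives
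\begin{equation}\label{otherhalf}
P(h_0)=P(h+h_0)-dd^cq_*\big(\max(y,0)P(H)\big).
\end{equation}
Subtracting \eqref{otherhalf} from \eqref{half} proves (ii).

Part (iii) follows from the Skoda--El Mir theorem and continuity under decreasing limits. For (iv), note that $\pi_*P(\pi^*h_\e)=P(h_\e)$, because these currents do not charge analytic sets of positive codimension, and let $\e\to0$. The first claims in (v) hold for each $h_\e$ and so in the limit. For the last claim, $P'(E_1,h_\e)\to P'(E_1,h)$ in $C^\infty$, while $P''(E_2,h_\e)$ converges weakly by (i).

By (i), the currents $\gamma(h_\e)^i$, $i\le k$, converge. They are positive after the twist of Lemma~\ref{twist}, so their masses are locally bounded. Thus (vi) follows from Proposition~\ref{sequence}~(i). The metrics $h+\e h_0$ and $h'+\e h_0'$ are locally comparable uniformly in $\e$. So (vii) follows from Lemma~\ref{compare}~(ii) and Proposition~\ref{sequence}~(ii).

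\smallskip
For (viii) we use the $\mathbb Z$-module of quasi-cycles of \cite[Section~4]{AL}. It is stable under multiplication by $\1_V$. Its elements have integer multiplicities and admit the decomposition in (viii), \cite[Theorem~4.20]{AL}. It is therefore enough to show that $P(E,h,h_0)$ is a quasi-cycle.

The metric $H$ is qas on each $E_i$, by \cite[Lemma~3.3]{AL}. Composing the Segre endomorphisms of \cite[Section~6]{AL} and applying them to $1$ gives quasi-cycles on $X\times\C$, which agree with the products \eqref{fiber} where $t\neq0$. Hence the trivial extension of $P(H)$ is a quasi-cycle. By \cite[Proposition~4.8]{AL}, so is $dd^c(yP(H))$. This current is supported on $X\times\{0\}$, so by \cite[Proposition~4.4]{AL} it is the direct image of a quasi-cycle $\mu$ on $X$.

If $g$ is a mollification of $\min(y,0)$, then by \eqref{slice},
$$
dd^cq_*\big(g(y)P(H)\big)=\mu+\int g''(y)P(H^y)\,dy .
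$$
As $g\to\min(y,0)$, the integral tends to $-P(h+h_0)$. Comparing with \eqref{half} we get $\mu=P(E,h,h_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}~(ii)]
By Lemma~\ref{twist} and compactness, there is a K\"ahler form $\omega$ with $\gamma(h_\e)+\omega\ge0$ for all $\e$. The masses $\int_X(\gamma(h_\e)+\omega)^i\w\omega^{n-i}$ are cohomological, and hence independent of $\e$. So Proposition~\ref{sequence} applies in each chart. It gives the compactness and the statements about multiplicities. Property (iii) is proved as above.

Formula \eqref{otherhalf} needs no energy condition. Applied to $h/\e$, it shows that $P(h_\e)-P(h_0)$ is $dd^c$-exact. On a compact K\"ahler manifold this property passes to weak limits, by the $dd^c$-lemma.
\end{proof}

\section{Remarks and examples}

\subsection{The Schur cone is optimal}

\begin{proof}[Proof of Theorem~\ref{main2}~(i)]
First let $m=1$. Given $\lambda$ with $|\lambda|=k$, let $g(x)$, $x\in\C^k$, parametrize the open cell of $\Omega_\lambda$ as in Section~\ref{schubert}. The metric $|\alpha|_h=|g(x)\alpha|$ is qas. It may be degenerate at every point, as is allowed both here and in \cite{AL}. With the trivial metric as $h_0$,
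$$
|\alpha|^2_{h_\e}=\e\big(|\alpha|^2+|g(x/\sqrt\e)\alpha|^2\big).
$$
So $P(h_\e)$ is the image under $x\mapsto\sqrt\e\,x$ of the finite signed measure $P(D)$ on the open cell. Therefore
$$
P(E,h,h_0)=\Big(\int_{\Omega_\lambda}P(D)\Big)[0].
$$
By \eqref{duality}, the multiplicity at $0$ is the coefficient of $S_\lambda$ in $P$. For $m>1$, take the product of such examples.
\end{proof}

\subsection{Divergence close to analytic singularities}

The construction is in the spirit of Kiselman's psh functions with non-unique tangents, \cite{Ki}.

\begin{proof}[Proof of Theorem~\ref{main2}~(iii)]
Let $\kappa\colon\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. Let $\nu$ be smooth and constant on $(-\infty,-3]$, with $\nu(0)=0$ and $\nu''\ge2(|\kappa''|+\kappa'^2)$. Given $L_1\ge1$ and $L_{j+1}\ge8L_j$, define for $y\le0$
$$
a(y)=1+\sum_{j\ge1}(-1)^{j+1}\kappa(y/L_j),\qquad b(y)=\sum_{j\ge1}\nu(y/L_j).
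$$
Then $1\le a\le2$, the function $b\le0$ is increasing, and $b''\ge2(|a''|+a'^2)$. Take $\varphi\in C_c^\infty(\C)$ with $0\le\varphi\le2$ and $\varphi=|w|^2$ for $|w|\le1$. For $|z|<1$ put
$$
u=y+b(y)+a(y)\varphi(w),\qquad y=\log|z|^2 .
$$
Where $z\ne0$,
\begin{align*}
dd^cu&=(b''+a''\varphi)\,dy\w d^cy+a'(dy\w d^c\varphi+d\varphi\w d^cy)+a\,dd^c\varphi\\
&\ge a\,dd^c\varphi-d\varphi\w d^c\varphi .
\end{align*}
Also $u\to-\infty$ as $z\to0$. Hence $u$ is qpsh, and it is psh on the unit bidisc. We extend it to $\Pk^1\times\Pk^1$ by a cutoff function in $z$ that equals $1$ for $|z|\le1/2$. Since
$$
|u-y|\le C\big(1+\#\{j:L_j\le|y|\}\big),
$$
the required bound holds if the $L_j$ grow fast enough.

Let $F=\log(e^u+\e)$, and let $M(\e)$ be the mass of the positive measure $(dd^cF)^2$ on $\{|z|,|w|<R\}$, where $R<1/2$. Put $\xi=\log|w|^2$, $\rho=\log R^2$ and $\sigma=e^u/(e^u+\e)$. Then $M(\e)$ is the integral over $\{y,\xi<\rho\}$ of
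$$
2\,dF_y\w dF_\xi=d\big(\sigma^2(u_y\,du_\xi-u_\xi\,du_y)\big).
$$
In Green's formula there is no contribution from infinity, as $\sigma=O(e^y)$ for fixed $\e$ and $u_\xi=ae^\xi$. The contribution from $y=\rho$ converges as $\e\to0$. The contribution from $\xi=\rho$ is
$$
-R^2\int_{-\infty}^\rho\sigma^2\Big(a'+\big[(b'+R^2a')a'-a(b''+R^2a'')\big]\Big)dy .
$$
The expression in square brackets is integrable. Indeed, $b''$ is integrable, and $a'$ is supported in the intervals $[-2L_j,-L_j]$, on which $a'$ and $b'$ are $O(1/L_j)$. So this part converges too.

Now let $y_j=-4L_j$ and $\log\e_j=y_j+b(y_j)$. Since $b$ is increasing, for $\e=\e_j$ we have $|\sigma^2-\1_{\{y>y_j\}}|\le Ce^{-|y-y_j|}$ on $\xi=\rho$. Furthermore, $a'$ is bounded and vanishes for $|y-y_j|\le2L_j$. Thus $\int\sigma^2a'dy=a(\rho)-a(y_j)+o(1)$, and
$$
M(\e_j)=c(R)+R^2a(y_j)+o(1).
$$
The numbers $a(y_j)$ alternate between $2$ and $1$, so $M(\e_j)$ diverges for every $R$. If the measures converged weakly, then $M(\e_j)$ would converge for all but countably many $R$.
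\end{proof}

\subsection{Comparison with an earlier Chern current}

Let $\tilde c$ denote the Chern current of \cite{LRSW} and \cite[Section~7]{AL}. It is the unique quasi-cycle that is mapped to $1$ by the Segre endomorphism $\mu\mapsto\lim_{\e\to0} s(E,h_\e)\w\mu$. In contrast to Theorem~\ref{main1}~(v), it need not vanish in degrees above the rank.

\begin{ex}\label{chernex}
Let $E$ be trivial of rank $2$ over $\C_z\times\C^2_w$, and let $h_0$ be the trivial metric. Put $g=\operatorname{diag}(e^{|w|^2},1)$ and $h=|z|^2g$, and let $Z=\{z=0\}$. For a unit vector $\alpha\in\C^2$, put $\nu_\alpha=dd^c_w\log|\alpha|_g^2$. The formula for the Segre current in \cite[Section~6]{AL} gives $s(E,h,h_0)=s(g)+\mu$, where
$$
\mu=[Z]\w\Big(s(g)+\int\sum_{j\ge0}\nu_\alpha^j\,d\alpha\Big)
$$
and $d\alpha$ is the normalized measure on the sphere.

Since $h_\e=\e h_0$ on $Z$, the Segre endomorphism fixes $c(g)\w\mu$. It maps $c(g)$ to $1+c(g)\w\mu$. Hence $\tilde c=c(g)-c(g)\w\mu$. As $c(g)=1-dd^c|w|^2$, we get
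$$
\tilde c_3=[Z]\w\int\big(dd^c|w|^2\w\nu_\alpha-\nu_\alpha^2\big)d\alpha .
$$
At $w=0$ we have $\nu_\alpha=|\alpha_1|^2dd^c|w|^2$, and $|\alpha_1|^2$ is uniformly distributed on $[0,1]$. So the integral is a smooth form that equals $\frac16(dd^c|w|^2)^2$ at $w=0$. Thus $\tilde c_3\ne0$, although $\rank E=2$.
\end{ex}

\end{document}
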